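# A Short Proof of the Feedback Capacity Formula for the Continuous-Time ARMA(1,1) Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Han and Shamai determined the feedback capacity of the channel $\boldsymbol y(t)=\boldsymbol x(t)+\boldsymbol z(t)$ with average power $P$ and stationary Gaussian noise satisfying
$$\boldsymbol z'(t)+\kappa\boldsymbol z(t)=(\kappa+\lambda)\boldsymbol w(t)+\boldsymbol w'(t),$$
where $\boldsymbol w$ is white, $\kappa>0$ and $\lambda\in\mathbb R$. For $-2\kappa<\lambda<0$ it is the positive solution of
$$P(x+\kappa)^2=2x(x+|\kappa+\lambda|)^2,$$
and for all other $\lambda$ it is $P/2$.

We give a short, self-contained proof of this theorem for all values of the parameters. The converse treats an arbitrary code with one application of Itô's formula and two of the Cauchy–Schwarz inequality. Achievability follows from two explicit codes whose error probabilities are estimated directly. The proof needs no discrete-time capacity formula, no reduction to Gaussian inputs and no general coding theorem.

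## 1 Introduction

The continuous-time additive white Gaussian noise (AWGN) channel is described, in integrated form, by
$$Y(t)=\int_0^tX(s)\,ds+B(t),\qquad t\ge0,$$
with input $X$, output $Y$ and a standard Brownian motion $B$. Replacing $B$ by another Gaussian process $Z$ with stationary increments gives an additive colored Gaussian noise (ACGN) channel
$$Y(t)=\int_0^tX(s)\,ds+Z(t),\qquad t\ge0. \tag{1}$$

Fix $P>0$. An *$(M,T)$ feedback code* for (1) has three components.

- (a) A message $W$, uniform on $\{1,\dots,M\}$ and independent of $Z$.
- (b) A measurable encoder $X(t)=g_t(W,Y_0^t)$ such that $\frac1T\int_0^T\mathbb E[X^2(t)]\,dt\le P$. As usual, (1) is required to have a unique solution, with $Y_0^t$ a measurable function of $(W,Z_0^t)$.
- (c) A decoder, which estimates $W$ from $Y_0^T$. Its error probability is denoted by $\pi^{(T)}$.

We call $R$ *achievable* if there are $(\lfloor e^{TR}\rfloor,T)$ codes with $\pi^{(T)}\to0$ as $T\to\infty$. The *feedback capacity* $C_{fb}(P)$ is the supremum of such $R$.

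For the AWGN channel, $C_{fb}(P)=P/2$. The upper bound comes from the relation between mutual information and causal estimation error found by Duncan [1] and by Kadota, Zakai and Ziv [2]. It is attained by orthogonal signals [3], and also by the Schalkwijk–Kailath (SK) scheme [4].

Our subject is the *continuous-time ARMA(1,1) Gaussian channel*, namely (1) with
$$Z(t)=B(t)+\lambda\int_0^tU(s)\,ds,\qquad U(t)=\int_{-\infty}^te^{-\kappa(t-s)}\,dB(s), \tag{2}$$
where $\kappa>0$, $\lambda\in\mathbb R$ and $B$ is two-sided. Its feedback capacity was found by Su, Han and Shamai [5, Theorem 5.1]. As they note, one instance of their cubic equation had appeared in work of Ihara [6]. Their proof, the only one we know of, runs as follows.

1. The converse reduces to Gaussian inputs with additive feedback and approximates the channel by discrete-time channels. It then takes a limit in the discrete-time ARMA(1,1) capacity formula of Yang, Kavčić and Tatikonda [7] and Kim [8]. That formula is itself a substantial theorem. See [9] for a gap in one of the arguments of [8], and [10, 11] for its recent resolution.
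2. The achievability part computes the canonical representation of the noise and obtains the information rate of an SK scheme from the asymptotics of an Abel differential equation. It also uses a water-filling theorem and a general coding theorem.

The proof given here uses none of these ingredients. For the converse, we view (1) as an AWGN channel with input $H=X+\lambda U$, and let $N$ be the receiver's error in causally estimating $H$. The information rate is at most half the mean square of $N$; call this number $x$. The key step (Lemma 4.2) shows that the mean product of $N$ and $-U$ lies asymptotically between $0$ and $2x/(x+\kappa)$. The two endpoints give the two cases of the theorem. For achievability when $-2\kappa<\lambda<0$, the encoder subtracts a filtered copy of the past noise, chosen so that $\int_0^\infty e^{-xt}\,dY(t)$ contains no noise at all. In the other case orthogonal signals suffice.

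Several of these ideas have precedents.

- Lemma 4.1 is one half of the classical identity of [1, 2]. We include a proof, whose first step is Föllmer's entropy bound as presented by Lehec [12].
- The two inequalities behind Lemma 4.2 are scalar, continuous-time counterparts of the Riccati and covariance constraints in the discrete-time convex program of Sabag, Kostina and Hassibi [13]. Here they are obtained for an arbitrary code from one constant-gain estimator, without first identifying an optimal class of inputs.
- The code in Section 3 is a form of the SK scheme. Describing such schemes by a filter acting on the noise goes back, in discrete time, to Cover and Pombra [14], Elia [15] and Kim [8]. Rojas, Braslavsky and Middleton [16] treat the related continuous-time filter design for linear stabilization.

Section 2 fixes notation and computes the noise spectrum. Section 3 constructs the feedback code, and Section 4 contains the two estimates needed for the converse. The capacity formula is stated and proved in Section 5. Section 6 records two by-products.

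## 2 Notation and Terminologies

Logarithms are natural. We write $Y_0^t$ for the path of $Y$ on $[0,t]$, $I(\cdot\,;\cdot)$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. Throughout,
$$a=|\kappa+\lambda|.$$
The process $U$ in (2) is a stationary Ornstein–Uhlenbeck process, so
$$dU=-\kappa U\,dt+dB,\qquad \mathbb E[U^2(t)]=\frac1{2\kappa}. \tag{3}$$

For real $\phi\in L^2[0,\infty)$, extended by zero to $\mathbb R$, let $\widehat\phi(\omega)=\int e^{-i\omega t}\phi(t)\,dt$. If $\phi$ has bounded support, then interchanging integrals in (2) gives
$$Z(\phi):=\int_0^\infty\phi\,dZ=\int_{\mathbb R}\Big(\phi(s)+\lambda\int_0^\infty e^{-\kappa r}\phi(s+r)\,dr\Big)dB(s).$$
The integrand has Fourier transform $\big(1+\frac{\lambda}{\kappa-i\omega}\big)\widehat\phi(\omega)$. By Plancherel's theorem, $Z(\phi)$ is a centered Gaussian variable with variance
$$Q(\phi)=\frac1{2\pi}\int_{\mathbb R}|\widehat\phi(\omega)|^2\,\frac{\omega^2+a^2}{\omega^2+\kappa^2}\,d\omega. \tag{4}$$
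The weight in (4) is bounded. Hence $\phi\mapsto Z(\phi)$ extends to a bounded linear map from $L^2[0,\infty)$ to $L^2(\mathbb P)$, and (4) holds for all $\phi$.

By (4), the law of $Z$ depends on $\lambda$ only through $a$. The power and error probability of a code depend only on the law of $(W,Z)$. In all proofs we may therefore assume that $W$ is independent of $B$ and that
$$\lambda=a-\kappa. \tag{5}$$
We let $\{\mathcal F_t\}_{t\ge0}$ be the augmented filtration generated by $W$ and $\{B(s):-\infty<s\le t\}$.

## 3 Continuous-Time SK Coding

The next lemma reduces the construction of a feedback code to the choice of one function.

**Lemma 3.1.** *Let $x>0$, and let $f\in C^1[0,\infty)\cap L^2[0,\infty)$ be a real function with*
$$\int_0^\infty e^{-xt}f(t)\,dt=1,\qquad Q(f)<P. \tag{6}$$
*Then every $R\in(0,x)$ is achievable.*

*Proof.* Choose $\delta>0$ with $\delta^2+Q(f)<P$. Put $M=\lfloor e^{TR}\rfloor$ and $\Theta=\delta W/M$, and transmit
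$$X(t)=\Theta-\int_0^tf(t-s)\,dZ(s). \tag{7}$$

This is a feedback encoder. Indeed, substituting $dZ=dY-X\,dt$ turns (7) into
$$X(t)=\Theta-\int_0^tf(t-s)\,dY(s)+\int_0^tf(t-s)X(s)\,ds,$$
where the first integral is defined pathwise by integration by parts. This linear Volterra equation has a continuous kernel, so it determines $X(t)$ uniquely as a function $g_t(W,Y_0^t)$. For this encoder, (1) has exactly one solution, the one with input (7).

Write $X(t)=\Theta-Z(f_t)$, where $f_t(s)=f(t-s)\mathbf 1_{[0,t]}(s)$. Reflection and translation preserve the modulus of the Fourier transform of a real function, so
$$\mathbb E[X^2(t)]\le\delta^2+Q(f\mathbf 1_{[0,t]}).$$
The right side is bounded in $t$ and tends to $\delta^2+Q(f)<P$. The power constraint therefore holds for all large $T$. For smaller $T$ we may use the zero input.

The decoder computes $\Theta_T=x\int_0^Te^{-xt}\,dY(t)$ and selects the nearest message point. To analyze it, let (7) run for all $t\ge0$. By (6), $\int_0^\infty e^{-xt}f_t(s)\,dt=e^{-xs}$. Applying the bounded linear map $Z(\cdot)$ to this identity gives
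$$\int_0^\infty e^{-xt}Z(f_t)\,dt=\int_0^\infty e^{-xs}\,dZ(s).$$
Thus the noise cancels, and $x\int_0^\infty e^{-xt}\,dY(t)=\Theta$. It follows that
$$\Theta-\Theta_T=x\int_T^\infty e^{-xt}X(t)\,dt+x\int_T^\infty e^{-xt}\,dZ(t).$$
Since $\mathbb E[X^2(t)]$ is bounded and $Z(\cdot)$ is a bounded map, $\mathbb E[(\Theta-\Theta_T)^2]\le Ke^{-2xT}$ for a constant $K$ independent of $M$ and $T$. The message points are $\delta/M$ apart, so Chebyshev's inequality yields
$$\pi^{(T)}\le 4K\delta^{-2}e^{-2(x-R)T}\longrightarrow0.\qquad\blacksquare$$

## 4 Mutual Information Rate

Fix $T>0$. For processes on $[0,T]$, set
$$\langle G_1,G_2\rangle=\frac1T\,\mathbb E\int_0^TG_1(t)G_2(t)\,dt,\qquad \|G\|^2=\langle G,G\rangle.$$
In this section, $H$ is any $\{\mathcal F_t\}$-progressively measurable process with $\|H\|<\infty$, and
$$Y(t)=\int_0^tH(s)\,ds+B(t). \tag{8}$$

Let $\mathcal Y$ be the Hilbert space of processes of finite norm that are predictable for the completed filtration of $Y$. It contains every continuous process of finite norm adapted to that filtration. Let $\bar H$ be the orthogonal projection of $H$ onto $\mathcal Y$, and put
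$$N=H-\bar H,\qquad x=\tfrac12\|N\|^2.$$
Thus $N$ is the causal estimation error, and
$$\langle G,N\rangle=0\ \text{ for all }G\in\mathcal Y,\qquad \langle H,N\rangle=2x. \tag{9}$$

The first lemma is a classical fact about the AWGN channel. It is proved in Appendix A.

**Lemma 4.1** ([1, 2]). *We have $\frac1TI(W;Y_0^T)\le x$.*

The second lemma is the main step of the converse.

**Lemma 4.2.** *Suppose that $x>0$. Let $c=-\langle U,N\rangle$ and $\varepsilon=(2\kappa T)^{-1/2}$. Then*
$$-\varepsilon\le c\le\frac{2x}{x+\kappa}+\varepsilon. \tag{10}$$

*Proof.* Let the receiver estimate $U$ with the constant gain $1-c$, that is, by
$$V(t)=(1-c)\int_0^te^{-\kappa(t-s)}\big(dY(s)-\bar H(s)\,ds\big).$$
This process is continuous and adapted to $Y$. It has finite norm because $dY-\bar H\,dt=N\,dt+dB$. Hence $V\in\mathcal Y$, and by (9) the error $\Delta=V-U$ satisfies
$$\langle\Delta,N\rangle=c. \tag{11}$$
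By (3),
$$d\Delta=\big(-\kappa\Delta+(1-c)N\big)dt-c\,dB,\qquad \mathbb E[\Delta^2(0)]=\frac1{2\kappa}.$$
Apply Itô's formula to $\Delta^2$. The stochastic integral has mean zero since $\|\Delta\|<\infty$. Using (11), we get
$$-\varepsilon^2\le\frac{\mathbb E[\Delta^2(T)]-\mathbb E[\Delta^2(0)]}{T}=-2\kappa\|\Delta\|^2+2(1-c)c+c^2,$$
and therefore
$$2\kappa\|\Delta\|^2\le2c-c^2+\varepsilon^2.$$
On the other hand, (11) and the Cauchy–Schwarz inequality give
$$c^2\le2x\|\Delta\|^2.$$
Together these imply $\kappa c^2\le x(2c-c^2+\varepsilon^2)$, so
$$c\Big(c-\frac{2x}{x+\kappa}\Big)\le\frac{x}{x+\kappa}\,\varepsilon^2\le\varepsilon^2.$$
If (10) failed, the two factors on the left would have the same sign and would both exceed $\varepsilon$ in modulus, which is impossible. $\blacksquare$

## 5 Feedback Capacity

**Theorem 5.1** (Su, Han and Shamai [5]). *For the channel (1)–(2) with $\kappa>0$, $\lambda\in\mathbb R$ and $P>0$, the following hold.*

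*(1) If $\lambda\le-2\kappa$ or $\lambda\ge0$, then $C_{fb}(P)=P/2$.*

*(2) If $-2\kappa<\lambda<0$, then $C_{fb}(P)$ is the only positive solution of*
$$P(x+\kappa)^2=2x(x+|\kappa+\lambda|)^2. \tag{12}$$

Case (1) is the case $a\ge\kappa$, and Case (2) is the case $a<\kappa$. To treat them together, define
$$\Phi(x)=2x\Big(\min\Big\{1,\frac{x+a}{x+\kappa}\Big\}\Big)^2,\qquad x\ge0.$$
In Case (1) the minimum equals $1$. In Case (2) it equals $(x+a)/(x+\kappa)$, which increases with $x$. So $\Phi$ is a continuous increasing bijection of $[0,\infty)$. The equation $\Phi(x)=P$ reads $2x=P$ in Case (1), and is (12) in Case (2). We must therefore show that
$$C_{fb}(P)=\Phi^{-1}(P).$$

### 5.1 Proof of the Converse Part

Let $R>0$ be achievable, take a corresponding family of codes, and fix $r\in(0,R)$. The output of each code has the form (8) with $H=X+\lambda U$. Let $N$, $x$, $c$ and $\varepsilon$ be as in Section 4. By Lemma 4.1 and Fano's inequality, for all large $T$,
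$$x\ge\frac1TI(W;Y_0^T)\ge\frac{(1-\pi^{(T)})\log\lfloor e^{TR}\rfloor-\log2}{T}\ge r.$$

The power constraint, the Cauchy–Schwarz inequality and (9) give
$$\sqrt{2xP}\ \ge\ \langle X,N\rangle=\langle H,N\rangle-\lambda\langle U,N\rangle=2x+\lambda c. \tag{13}$$
The right side is affine in $c$. At $c=0$ it equals $2x$. At $c=2x/(x+\kappa)$ it equals $2x(x+a)/(x+\kappa)$, by (5). The smaller of these two values is $\sqrt{2x\,\Phi(x)}$, so Lemma 4.2 yields
$$\sqrt{2xP}\ \ge\ \sqrt{2x\,\Phi(x)}-|\lambda|\varepsilon.$$
Dividing by $\sqrt{2x}$ and using $x\ge r$, we obtain
$$\sqrt{\Phi(r)}\le\sqrt P+\frac{|\lambda|}{2\sqrt{\kappa rT}}.$$
Letting $T\to\infty$ and then $r\uparrow R$ gives $\Phi(R)\le P$. $\blacksquare$

### 5.2 Proof of the Achievability Part

*Case (2).* Let $0<R<x<\Phi^{-1}(P)$. Since $\Phi(x)<P$, there is $b>a$ with
$$2x\Big(\frac{x+b}{x+\kappa}\Big)^2<P.$$
Taking $b$ strictly larger than $a$ ensures that $b>0$ even when $a=0$. Define
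$$F(s)=\frac{2x}{s+x}\cdot\frac{s+\kappa}{s+b}\cdot\frac{x+b}{x+\kappa}.$$
This real rational function vanishes at infinity and has only negative poles. It is therefore the Laplace transform of a smooth, exponentially decaying real function $f$ on $[0,\infty)$.

The first condition in (6) holds because $F(x)=1$. For the second, $\widehat f(\omega)=F(i\omega)$ and (4) give
$$Q(f)=\Big(\frac{x+b}{x+\kappa}\Big)^2\frac1{2\pi}\int_{\mathbb R}\frac{4x^2}{\omega^2+x^2}\cdot\frac{\omega^2+a^2}{\omega^2+b^2}\,d\omega\le2x\Big(\frac{x+b}{x+\kappa}\Big)^2<P.$$
By Lemma 3.1, $R$ is achievable. $\blacksquare$

*Case (1).* Let $0<R<P/2$, and choose $v>1$ and $\rho$ with $2vR<\rho<P$. For fixed $T$, consider the orthonormal functions $\phi_n(t)=\sqrt{2/T}\,\sin(n\pi t/T)$ on $[0,T]$. By Bessel's inequality,
$$\sum_{n\ge1}\mathbb E\Big(\int_0^T\phi_nU\,dt\Big)^2\le\mathbb E\int_0^TU^2\,dt<\infty.$$
Hence the variance of $Z(\phi_n)=\int_0^T\phi_n\,dB+\lambda\int_0^T\phi_nU\,dt$ tends to $1$ as $n\to\infty$. We can thus select $M=\lfloor e^{TR}\rfloor$ of these functions, say $\psi_1,\dots,\psi_M$, with $Q(\psi_m)\le v$ for every $m$.

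Transmit $X=\sqrt{PT}\,\psi_W$, which has average power $P$. The decoder chooses an index $m$ maximizing
$$\int_0^T\psi_m\,dY=\sqrt{PT}\,\mathbf 1_{\{m=W\}}+Z(\psi_m).$$
An error can occur only if the statistic with index $W$ is at most $\sqrt{\rho T}$, or if some other statistic is at least $\sqrt{\rho T}$. The union bound and the Gaussian tail bound give
$$\pi^{(T)}\le e^{-(\sqrt P-\sqrt\rho)^2T/(2v)}+e^{TR}e^{-\rho T/(2v)}\longrightarrow0.$$
So $R$ is achievable, and Theorem 5.1 is proved. $\blacksquare$

## 6 Concluding Remarks

The argument has two by-products.

- The code for Case (1) ignores the feedback. This reproves the observation in [5] that feedback does not increase capacity when $\lambda\le-2\kappa$ or $\lambda\ge0$.

- Lemma 4.2 holds for every $H$, so it can be applied with several decay rates at once. Let $U_1,\dots,U_n$ be Ornstein–Uhlenbeck processes with rates $\kappa_j>0$, all driven by $B$, and let
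$$Z(t)=B(t)-\sum_jb_j\int_0^tU_j(s)\,ds,\qquad b_j>0,\quad\sum_j\frac{b_j}{\kappa_j}\le1.$$
Put $\Gamma(s)=1-\sum_jb_j/(s+\kappa_j)$, which is positive and increasing on $(0,\infty)$. Then the feedback capacity is the positive solution of $2x\,\Gamma(x)^2=P$.

  For the converse, (13) and Lemma 4.2 now give $\sqrt{2xP}\ge2x\,\Gamma(x)-\sum_jb_j(2\kappa_jT)^{-1/2}$. For achievability, the weight in (4) becomes $|\Gamma(i\omega)|^2$, and we take
$$F(s)=\frac{2x}{s+x}\cdot\frac{\Gamma(x)+\eta}{\Gamma(s)+\eta}$$
with small $\eta>0$. Since $\operatorname{Re}\Gamma\ge0$ on the closed right half-plane, $F$ has no poles there and $Q(f)\le2x(\Gamma(x)+\eta)^2$. The proof of Lemma 3.1 then applies unchanged.

## Appendix A: Proof of Lemma 4.1

Let $\mu_B$, $\mu_Y$ and $\mu_m$ be the laws on $C[0,T]$ of $B$, of $Y$, and of $Y$ given $W=m$.

**Step 1.** Under $\mathbb P_m=\mathbb P(\cdot\mid W=m)$, the process $B$ is still an $\{\mathcal F_t\}$-Brownian motion. Put
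$$H_n(t)=H(t)\,\mathbf 1\Big\{\int_0^tH^2\,ds<n\Big\},\qquad Y_n(t)=\int_0^tH_n\,ds+B(t).$$
Since $\int_0^TH_n^2\,dt\le n$, Novikov's condition holds. By Girsanov's theorem [17, Section 3.5], $Y_n$ is a Brownian motion under the probability measure
$$d\widetilde{\mathbb P}=\exp\Big(-\int_0^TH_n\,dB-\frac12\int_0^TH_n^2\,dt\Big)d\mathbb P_m.$$
The data processing inequality gives
$$D(\mathbb P_m\circ Y_n^{-1}\,\|\,\mu_B)\le D(\mathbb P_m\|\widetilde{\mathbb P})=\frac12\,\mathbb E_m\int_0^TH_n^2\,dt\le\frac12\,\mathbb E_m\int_0^TH^2\,dt.$$
Almost surely, $Y_n=Y$ on $[0,T]$ for all large $n$. By lower semicontinuity of relative entropy, the same bound holds for $D(\mu_m\|\mu_B)$. Averaging over $m$ and using the chain rule, we obtain
$$I(W;Y_0^T)+D(\mu_Y\|\mu_B)=\frac1M\sum_mD(\mu_m\|\mu_B)\le\frac T2\|H\|^2. \tag{14}$$

**Step 2.** Let $G=\sum_j\gamma_j(Y)\mathbf 1_{(t_j,t_{j+1}]}$, where $\{t_j\}$ is a finite partition of $[0,T]$ and each $\gamma_j(y)$ is a bounded measurable function of $y_0^{t_j}$. For $y\in C[0,T]$, put
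$$L(y)=\sum_j\Big[\gamma_j(y)\big(y(t_{j+1})-y(t_j)\big)-\tfrac12\gamma_j^2(y)(t_{j+1}-t_j)\Big].$$
Successive conditioning shows that $\int e^L\,d\mu_B=1$. The relative entropy of $\mu_Y$ with respect to the probability measure $e^L\mu_B$ is nonnegative. Together with (8), this gives
$$D(\mu_Y\|\mu_B)\ge\mathbb E[L(Y)]=T\langle G,H\rangle-\frac T2\|G\|^2. \tag{15}$$
Subtracting (15) from (14) gives $I(W;Y_0^T)\le\frac T2\|H-G\|^2$. Elementary processes $G$ of this form are dense in $\mathcal Y$, and letting $G\to\bar H$ completes the proof. $\blacksquare$
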